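\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\Pi_2^p}

\begin{document}

\title{Group Connectivity is $\PP$-Complete, Even for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a finite Abelian group with $|S|\ge 3$. Kr\'al' and Nejedl\'y proved in 2004 that deciding $S$-colorability is $\PP$-complete. Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal conjectured in 2017 that the same holds for the dual notion, group connectivity, for which they knew no hardness result. We prove their conjecture for every fixed $S$, and already for planar graphs. By means of $2$-sums we then obtain a dichotomy: for every $k$, either all $k$-edge-connected graphs are $S$-connected, or the problem is $\PP$-complete on them. For $k$-edge-connected planar graphs we determine the complexity for every pair $(S,k)$. We also show that $\Z_4$-connectivity remains $\PP$-hard on $3$-edge-connected graphs that are known to be $\Z_2^2$-connected, and conversely.
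\\[2mm]
\textbf{AMS Subject Classification (2020):} 05C21, 05C15, 05C40, 68Q17
\end{abstract}

\section{Introduction}

All graphs here are finite. Parallel edges are allowed, loops are discarded whenever they arise, and $K_1$ counts as $k$-edge-connected for every $k$. The letters $S$ and $T$ stand for finite Abelian groups, written additively. Let a graph $G$ be oriented arbitrarily. For $\varphi:E(G)\to S$, let $\partial\varphi(v)$ be the sum of $\varphi$ over the edges leaving $v$ minus its sum over the edges entering $v$. A {\bf zero-sum boundary} is a mapping $\beta:V(G)\to S$ whose values add up to $0$. We call $G$ {\bf $S$-connected} if every zero-sum boundary equals $\partial\varphi$ for some $\varphi:E(G)\to S\setminus\{0\}$.

A {\bf labeling} of $G$ is a mapping $f:E(G)\to S$. An {\bf $f$-coloring} is a mapping $c:V(G)\to S$ such that $c(u)-c(v)\ne f(e)$ for every edge $e$ directed from $u$ to $v$. The labeling is {\bf bad} if there is no $f$-coloring, and $G$ is {\bf $S$-colorable} if it has no bad labeling. Neither $S$-connectivity nor $S$-colorability depends on the orientation.

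Both notions are due to Jaeger, Linial, Payan and Tarsi \cite{JLPT}, and they are dual to each other on plane graphs. By their definitions, both decision problems belong to the class $\PP$ of the polynomial hierarchy. The complexity of group coloring was determined by Kr\'al' \cite{Kral} and Kr\'al' and Nejedl\'y \cite{KN}.

\begin{theorem}\cite{KN}\label{thm:KN}
For every fixed $S$ with $|S|\ge3$, it is $\PP$-complete to decide whether a graph is $S$-colorable.
\end{theorem}

The graphs used in these papers are not planar, so they cannot be dualized. Nor does the NP-hardness of nowhere-zero flow problems carry over directly, because a graph with a nowhere-zero flow may fail at some other boundary. Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal \cite{HMS} designed an exponential-time test for group connectivity. They remarked that they knew no hardness result for it, and predicted a positive answer to the following problem. To our knowledge it has remained open.

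\begin{problem}\label{prob:main}{\em (Section 5 of \cite{HMS})}
Is testing group connectivity $\PP$-complete?
\end{problem}

Only $K_1$ is $\Z_2$-connected. We solve Problem \ref{prob:main} for every larger group.

\begin{theorem}\label{thm:main}
For every fixed $S$ with $|S|\ge 3$, it is $\PP$-complete to decide whether a planar graph is $S$-connected.
\end{theorem}

Han, Li, Li and Wang \cite{HLLW} used $2$-sums to build $3$-edge-connected graphs that distinguish $\Z_4$ from $\Z_2^2$. With their operation we extend Theorem \ref{thm:main} to every edge-connectivity at which the problem is not trivial.

\begin{theorem}\label{thm:dich}
Fix $S$ with $|S|\ge3$ and an integer $k\ge1$. Let $\C$ be one of the following classes:
\begin{itemize}
\item[(1)] the $k$-edge-connected graphs;
\item[(2)] the $k$-edge-connected planar graphs;
\item[(3)] the $k$-edge-connected $T$-connected graphs, for a fixed group $T$.
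\end{itemize}
Then either every graph in $\C$ is $S$-connected, or deciding $S$-connectivity is $\PP$-hard for inputs from $\C$.
\end{theorem}

The first alternative is known to hold in the following cases.

\begin{theorem}\label{thm:known}
(i) {\em\cite{JLPT}} All $4$-edge-connected graphs are $S$-connected when $|S|\ge4$, and all $3$-edge-connected graphs are when $|S|\ge6$.\\
(ii) {\em\cite{LTWZ}} All $6$-edge-connected graphs are $\Z_3$-connected.\\
(iii) {\em\cite{RTY}} All $5$-edge-connected planar graphs are $\Z_3$-connected.\\
(iv) {\em\cite{LZ}} All simple planar graphs are $S$-colorable when $|S|\ge5$. Dually, all $3$-edge-connected planar graphs are then $S$-connected.
\end{theorem}

For planar graphs this leads to a complete classification. Put $\kappa(S)=5$ if $|S|=3$, $\kappa(S)=4$ if $|S|=4$, and $\kappa(S)=3$ if $|S|\ge5$.

\begin{corollary}\label{cor:planar}
Let $|S|\ge 3$. On $k$-edge-connected planar graphs, $S$-connectivity is $\PP$-complete if $k<\kappa(S)$, and it always holds if $k\ge\kappa(S)$. In particular, $S$-colorability of simple planar graphs is $\PP$-complete for $|S|\in\{3,4\}$, and for $S=\Z_3$ this is so even for triangle-free ones.
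\end{corollary}

The third class in Theorem \ref{thm:dich} shows how far apart the two groups of order four are.

\begin{corollary}\label{cor:four}
Let $\{S,T\}=\{\Z_4,\Z_2^2\}$. It is $\PP$-hard to decide whether a $3$-edge-connected $T$-connected graph is $S$-connected.
\end{corollary}

Two ideas of \cite{HLLW} guide our constructions. The first is that a graph which misses a value between two terminals can take the place of an edge. The second is to supply one copy of an obstruction for each value that can occur outside it, so that some copy always fails. The second idea lets us pass information between gadgets that have no common reference vertex, and this keeps our graphs planar. The division of a $\PP$-reduction into propagators and gadgets for the two quantifiers goes back to Erd\H{o}s, Rubin and Taylor \cite{ERT}; see also Gutner \cite{Gutner} for planar choosability. Kochol \cite{Kochol} earlier turned a hypothetical counterexample into a hardness gadget for nowhere-zero flows, as we do in Theorem \ref{thm:dich}.

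Section \ref{sec:gadgets} builds three gadgets in the language of colorings. Section \ref{sec:planar} assembles them to prove Theorem \ref{thm:main}. Section \ref{sec:2sum} derives Theorem \ref{thm:dich} and the two corollaries, and Section \ref{sec:end} discusses what remains open.

\section{Constructions of three gadgets}\label{sec:gadgets}

In this section and the next, $n=|S|\ge3$, and $a,b$ are distinct nonzero elements of $S$. Once one end of an edge is colored, the edge forbids exactly one color at its other end. Adding a constant to an $f$-coloring gives another $f$-coloring.

We say that $v$ has an {\bf $\ell$-list over $g$} if $v$ and $g$ are joined by $n-\ell$ parallel edges. Under any labeling these edges permit at least $\ell$ values of $c(v)-c(g)$. We fix a set $L(v)$ of exactly $\ell$ permitted values and call it the list of $v$. Conversely, the edges can be labeled so that they permit exactly a prescribed set of $\ell$ values.

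A graph has a {\bf disc drawing with border $(v_1,\dots,v_r)$} if it can be drawn without crossings in a closed disc, meeting the bounding circle exactly in $v_1,\dots,v_r$, in this cyclic order. Two disc drawings can be glued along arcs between consecutive border vertices, and the result is again a disc drawing.

For $m\ge0$, an {\bf arm} with {\bf root} $g$, {\bf input} $x$ and {\bf outputs} $p_1,\dots,p_m$ is constructed as follows (see Figure \ref{fig:arm}). Take the path
$$x\,t_0z_0p_0\,t_1z_1p_1\cdots t_mz_mp_m$$
and add the edges $t_ip_i$ for $0\le i\le m$. Give each $z_i$ a $2$-list over $g$, and give each $t_i$ and each $p_i$ a $3$-list over $g$. The arm has a disc drawing with border $(g,x,p_1,\dots,p_m)$. In its {\bf standard labeling}, the $2$-lists are $\{a,b\}$, the $3$-lists are $\{0,a,b\}$, and all edges not incident with $g$ have label $0$.

\begin{figure}[ht]
\centering
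\begin{tikzpicture}[scale=1.1,v/.style={circle,fill,inner sep=1.3pt},font=\small]
\node[v,label=above:$g$] (g) at (5.5,1.7) {};
\node[v,label=left:$x$] (x) at (-0.5,0) {};
\foreach \i in {0,1,2}{
 \node[v,label=below left:$t_{\i}$] (t\i) at (3.5*\i+1,0) {};
 \node[v,label=below:$z_{\i}$] (z\i) at (3.5*\i+2,0) {};
 \node[v,label=below right:$p_{\i}$] (p\i) at (3.5*\i+3,0) {};
 \draw (t\i)--(z\i)--(p\i);
 \draw (t\i) to[bend right=85] (p\i);
 \draw[dashed] (g)--(t\i) (g)--(p\i);
 \draw[very thick] (g)--(z\i);
}
\draw (x)--(t0) (p0)--(t1) (p1)--(t2);
\end{tikzpicture}
\caption{\small\it An arm with two outputs. A thick line stands for $n-2$ edges and a dashed line for $n-3$ edges.}
\label{fig:arm}
\end{figure}

\begin{lemma}\label{lem:arm}
Let $f$ be a labeling of an arm.\\
(1) \ Every coloring of $g$ and $x$ extends to an $f$-coloring.\\
(2) \ There is an element $\sigma\in S$ with the following property. For all $\alpha_1,\dots,\alpha_m\in S$, every coloring of $g$ and $x$ with $c(x)-c(g)\ne\sigma$ extends to an $f$-coloring with $c(p_i)\ne\alpha_i$ for $1\le i\le m$.\\
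(3) \ If $f$ is standard, then every $f$-coloring with $c(x)=c(g)$ gives all outputs the color $c(g)$.
\end{lemma}

\begin{proof}
We may assume $c(g)=0$, and we color all vertices other than $g$ and $x$ from their lists.

(1) \ For $i=0,1,\dots,m$, color $z_i,t_i,p_i$ in this order. No color in the list of $z_i$ is forbidden, and at most two colors are forbidden in each of the other two lists.

(2) \ Since $|L(t_0)|>|L(z_0)|$, some $\tau\in L(t_0)$ conflicts along the edge $t_0z_0$ with neither color of $L(z_0)$. Let $\sigma$ be the unique color of $x$ that forbids $\tau$ at $t_0$. Suppose $c(x)\ne\sigma$, and put $c(t_0)=\tau$.

For $i=m,m-1,\dots,1$, color $p_i,z_i,t_i$ in this order. At $p_i$ we must avoid $\alpha_i$ and, if $i<m$, one color forbidden by $t_{i+1}$. At $z_i$ one color is forbidden by $p_i$. At $t_i$ at most two are forbidden, by $p_i$ and $z_i$. So each step is possible. Next color $p_0$, avoiding the colors forbidden by $t_0$ and, if $m\ge1$, by $t_1$. Finally color $z_0$. By the choice of $\tau$, only $p_0$ can forbid a color in its list.

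(3) \ If $c(x)=0$, then $\{c(t_0),c(z_0)\}=\{a,b\}$, and hence $c(p_0)=0$. In the same way $c(p_{i-1})=0$ implies $c(p_i)=0$.
\end{proof}

For each labeled arm we fix $\sigma$ as in Lemma \ref{lem:arm}(2). Once its root and input are colored, we call the arm {\bf free} if $c(x)-c(g)\ne\sigma$. An arm with the standard labeling is {\bf locked} if $c(x)=c(g)$.

The second gadget is an odd wheel in which some rim edges are replaced with arms. For $r\ge1$, take a cycle $y_1y_2\cdots y_{2r+1}y_1$ and a vertex $o$, and give each $y_j$ a $2$-list over $o$. For $1\le j\le r$, delete the edge $y_jy_{j+1}$ and attach an arm with root $y_j$ and input $y_{j+1}$. The arms may have any numbers of outputs. We call the result a {\bf selector} with $r$ arms. Its {\bf core} is the subgraph induced by $o,y_1,\dots,y_{2r+1}$.

By gluing discs, a selector has a disc drawing whose border consists of $y_1$, the outputs of the first arm, $y_2$, the outputs of the second arm, and so on. In its standard labeling, all arms are standard, each $y_j$ has the list $\{0,a\}$, and the remaining cycle edges have label $0$.

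\begin{lemma}\label{lem:sel}
(1) \ For every labeling of a selector and every one of its arms, the core has a coloring in which all the other arms are free.\\
(2) \ Under the standard labeling, every coloring of the selector has a locked arm.
\end{lemma}

\begin{proof}
(1) \ Requiring the $j$th arm to be free excludes one value of $c(y_{j+1})-c(y_j)$, exactly as an edge does. No requirement is made for the chosen arm. So, after coloring $o$, we only have to color a path from lists of size two, and this can be done greedily.

(2) \ The vertices $y_1,\dots,y_{2r+1}$ use at most two colors, so two cyclically consecutive ones have the same color. They cannot be joined by an edge of label $0$. Hence they are the root and the input of an arm.
\end{proof}

In a selector, a choice is made by the coloring. The third gadget forces the labeling to make a choice. A {\bf switching graph} is a graph $H$ with a disc drawing and with specified sets of parallel edges $B_i$ $(i\in N)$, called {\bf bundles}. Each bundle joins two consecutive border vertices, and different bundles join different pairs. The edges in no bundle are {\bf fixed}. For $I\subseteq N$, let $H_I$ be the spanning subgraph formed by the fixed edges and the bundles $B_i$ with $i\in I$. A labeling of $H$ is {\bf bad for $I$} if its restriction to $H_I$ is bad.

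\begin{lemma}\label{lem:switch}
There are a switching graph $H$ and a family $\I$ of subsets of $N$, both depending only on $n$, such that\\
(1) \ for each $I\in\I$, some labeling of $H$ is bad for $I$;\\
(2) \ no labeling of $H$ is bad for all $I\in\I$.
\end{lemma}

\begin{proof}
{\bf Case 1: $n$ is odd.} The border is $(y_1,\dots,y_5)$, and there is one inner vertex $g$. The fixed edges give each $y_i$ a $2$-list over $g$ and form the path $y_1y_2y_3y_4y_5$. For $i=1,2,3$, the bundle $B_i$ is one further edge $y_iy_{i+1}$. The bundle $B_4$ is one edge $y_5y_1$. Let
$$\I=\big\{\{4\},\{1,2\},\{1,3\},\{2,3\}\big\}.$$

For (1), use the lists $\{0,a\}$ and the label $0$ on the path. Up to translation, $H_\emptyset$ then has exactly two colorings. Label $0$ on $B_4$ excludes both. Any two of $B_1,B_2,B_3$ can be labeled so as to exclude one each.

For (2), let $f$ be bad for $\{4\}$, and give $g$ the color $0$. Along each edge of the $5$-cycle in $H_{\{4\}}$, the conflicting pairs of colors form a matching between the two lists. We claim that all five matchings are perfect. Otherwise some color of $L(y_i)$ conflicts with no color of $L(y_{i+1})$, with indices taken modulo $5$. Give this color to $y_i$, and color $y_{i-1},y_{i-2},y_{i-3},y_{i+1}$ greedily. This colors $H_{\{4\}}$, a contradiction.

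Hence $H_\emptyset$ has two colorings $c,c'$ from these lists with $\delta_i=c(y_i)-c'(y_i)\ne0$ for all $i$. The conflicting pairs on the fixed edge $y_iy_{i+1}$ are $(c(y_i),c'(y_{i+1}))$ and $(c'(y_i),c(y_{i+1}))$. They have the same difference, so $\delta_{i+1}=-\delta_i$. As $n$ is odd,
$$\big(c(y_i)-c(y_{i+1})\big)-\big(c'(y_i)-c'(y_{i+1})\big)=2\delta_i\ne0 .$$
Thus each of $B_1,B_2,B_3$ excludes at most one of $c,c'$. So one of these colorings is excluded by at most one of the three bundles, and it is an $f$-coloring of $H_I$ for a two-element set $I\in\I$.

\medskip
\noindent{\bf Case 2: $n$ is even.} The border is $(u_0,u_1,\dots,u_n,v)$, and there is one inner vertex $g$. The fixed edges are $gu_0,\dots,gu_n$ and $n-2$ parallel edges $vu_0$. The bundles are
\begin{itemize}
\item $B_i$, consisting of $n-1$ edges $u_{i-1}u_i$, for $1\le i\le n$;
\item $B_0$, consisting of $n-1$ edges $u_nv$;
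\item $B_*$, consisting of one edge $vu_0$.
\end{itemize}
Read the numerical indices of vertices and bundles modulo $n+1$, and put
$$I_j=N\setminus\{j,j+1\}\quad(0\le j\le n),\qquad J=I_2\setminus\{*\},\qquad \I=\{I_0,\dots,I_n,J\}.$$
In $H_{I_j}-g$, the $n$ vertices $u_{j+1},\dots,u_{j+n}$ lie in this order on a path with multiple edges, possibly passing through $v$. The vertex $u_j$ is in another component.

For (1), give all edges at $g$ the label $0$. A class of $n-1$ parallel edges can prescribe the difference of the colors of its ends. So in $H_{I_j}$ we can force $u_{j+1},\dots,u_{j+n}$ to receive all $n$ colors, which leaves no color for $g$.

For $H_J$, take $\omega\in S$ of order two. Label $B_4,\dots,B_n,B_0$ so that the colors of $u_3,\dots,u_n$ must form the set $c(v)+(S\setminus\{0,\omega\})$. Let the fixed edges force $c(u_0)-c(v)\in\{0,\omega\}$, and let $B_1$ force $c(u_1)=c(u_0)+\omega$. Again no color is left for $g$.

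For (2), suppose that $f$ is bad for all members of $\I$. By shifting the colors at each $u_i$ and adjusting the labels accordingly, we may assume that the edges at $g$ have label $0$. For $1\le i\le n$, let $d_i$ be a value of $c(u_i)-c(u_{i-1})$ that $B_i$ permits. Let $d_0$ be a value of $c(u_0)-c(u_n)$ for which $v$ can be colored in accordance with all its edges. The fixed edges $vu_0$ permit at least two differences. So there is $\varepsilon\ne0$ such that $v$ can also be colored for the value $d_0+\varepsilon$, provided $B_*$ is ignored.

Extend $(d_i)$ to all integers $i$ with period $n+1$, and choose $(c_i)_{i\in\Z}$ with $c_i-c_{i-1}=d_i$. We claim that
\begin{equation}\label{eq:window}
\{c_{j+1},\dots,c_{j+n}\}=S\qquad\text{for every }j\in\Z .
\end{equation}
If not, give $u_{j+1},\dots,u_{j+n}$ these colors and give $g$ a missing color. Then color $u_j$, and finally $v$. This is an $f$-coloring of $H_{I_j}$, with $j$ reduced modulo $n+1$, which is impossible.

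Comparing (\ref{eq:window}) for $j$ and $j+1$ shows that $(c_i)$ has period $n$. Thus $(d_i)$ has periods $n$ and $n+1$, so all $d_i$ equal a single element $d$. By (\ref{eq:window}), $d$ has order $n$.

Now consider $H_J$. Give $u_3,\dots,u_n$ the colors $c_3,\dots,c_n$, and give $u_0,u_1$ the colors $c_{n+1}+\varepsilon$ and $c_{n+2}+\varepsilon$. As before, these $n$ colors must exhaust $S$. Together with (\ref{eq:window}) for $j=2$, this gives
$$\{c_{n+1}+\varepsilon,\ c_{n+2}+\varepsilon\}=\{c_{n+1},\ c_{n+2}\}.$$
Since $\varepsilon\ne0$, we get $d=\varepsilon=-d$. But $d$ has order $n\ge4$, a contradiction.
\end{proof}

Choose a minimal subfamily of $\I$ that still satisfies Lemma \ref{lem:switch}(2). By Lemma \ref{lem:switch}(1) it has at least two members, so we can split it into nonempty parts $\I^+$ and $\I^-$. These have the following properties.
\begin{itemize}
\item[(P1)] Some labeling of $H$ is bad for all members of $\I^+$, and some labeling is bad for all members of $\I^-$.
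\item[(P2)] For every labeling $f$ of $H$, there is $I\in\I^+\cup\I^-$ such that $H_I$ has an $f$-coloring.
\end{itemize}

\section{Constructions of planar graphs}\label{sec:planar}

We first recall the duality between the two notions.

\begin{lemma}\cite{JLPT}\label{lem:dual}
A connected plane graph is $S$-colorable if and only if its dual is $S$-connected.
\end{lemma}

It is $\PP$-complete \cite{Stock,Wrathall} to decide the truth of a sentence
\begin{equation}\label{eq:qbf}
\forall X_1\cdots\forall X_s\ \exists Y_1\cdots\exists Y_t\ \ \Phi ,
\end{equation}
where $\Phi$ is a conjunction of nonempty clauses. We turn such a sentence into a plane graph in two steps.

\medskip
\noindent{\bf Step 1: a planar formula.}
Introduce variables $Z_{j,i}$ for $1\le j\le s$ and $i\in N$. Given a truth assignment, write $N_j=\{i\in N: Z_{j,i}\text{ is true}\}$. For each $j$, add to $\Phi$ a constant number of clauses expressing that
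\begin{equation}\label{eq:link}
N_j\in\I^+\ \text{ if $X_j$ is true},\qquad N_j\in\I^-\ \text{ if $X_j$ is false}.
\end{equation}
Call the resulting formula $\Psi$. Its {\bf layout} is the graph whose vertices are the variables, the clauses, and further vertices $h_1,\dots,h_s$. Each occurrence of a variable in a clause gives an edge, which is positive or negative according to the sign of the occurrence. There is also a negative edge $Z_{j,i}h_j$ for all $j$ and $i$. Thus every edge of the layout carries a literal of the variable at its end.

We may assume that
\begin{itemize}
\item the layout is a plane graph;
\item the edges at each $h_j$ have the same cyclic order as the bundles of $H$;
\item every variable has degree at most three.
\end{itemize}
This follows from the standard transformations of Lichtenstein \cite{Lich}. He gave a formula whose incidence graph has a disc drawing with four variables $(U,V,U',V')$ as its border, such that an assignment to these four extends to a satisfying assignment exactly when $U=U'$ and $V=V'$. Draw the layout with the required cyclic orders and with polynomially many crossings, and put a new copy of this formula at each crossing. Along each original edge, make consecutive variables equal by two clauses of size two, and let the last variable take over the incidence with the clause or with $h_j$. Then replace each variable of degree $q\ge4$ with $q$ copies, one for each incident edge, joined in cyclic order by $q$ implications.

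In a satisfying assignment all copies of a variable agree, and the satisfying assignments of the new formula induce exactly those of the old one. We keep the name $\Psi$, and $Z_{j,i}$ now denotes the copy adjacent to $h_j$.

\medskip
\noindent{\bf Step 2: the graph $G$.}
Replace the vertices of the layout as follows.
\begin{itemize}
\item A clause with $r$ literals becomes a selector with $r$ arms, one for each incident edge. Each arm has $n$ outputs.
\item A variable becomes a selector with a {\bf positive} and a {\bf negative} arm. Each arm has $n$ consecutive outputs for every incident edge of its sign.
\item The vertex $h_j$ becomes a copy $H^j$ of $H$, modified at every bundle. Let $B_i$ have ends $w,w'$. Take a new selector with an {\bf inner} arm that has $|B_i|$ outputs and an {\bf outer} arm that has $n$ outputs. Identify the root of the inner arm with $w$. Detach the edges of $B_i$ from $w$, and attach them to distinct outputs of the inner arm instead. We call this selector the {\bf port} $(j,i)$. Its outer arm belongs to the edge $Z_{j,i}h_j$.
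\end{itemize}
Each edge of the layout now has $n$ outputs at each of its ends. Join these two sets by a matching of $n$ edges, directed away from the variable, and call this matching a {\bf coupling}. The resulting graph is $G$. Note that each output is incident with exactly one edge outside its arm.

The graph $G$ can be constructed with a plane drawing. Indeed, the root of an inner arm and its outputs are consecutive on the border of the selector. So a port, together with $w'$ and the edges of $B_i$, has a disc drawing whose border consists of $w$, $w'$ and the outputs of the outer arm. Glue it to the disc of $H_\emptyset$ along the arc $ww'$. At a variable, the edges of each sign are consecutive, because the degree is at most three. Hence every vertex of the layout is replaced with a disc on which the sets of $n$ outputs occur in the cyclic order of the incident edges. Each coupling is then drawn as $n$ disjoint curves along its edge. As $S$ is fixed, the construction takes polynomial time.

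\begin{theorem}\label{thm:red}
The graph $G$ is $S$-colorable if and only if the sentence {\em(\ref{eq:qbf})} is true.
\end{theorem}

\begin{proof}
Suppose first that the sentence is false. Choose values $\xi_1,\dots,\xi_s$ of $X_1,\dots,X_s$ for which $\Phi$ cannot be satisfied. By (P1), there is a labeling $f_j$ of $H$ that is bad for all members of $\I^-$ if $\xi_j$ is true, and for all members of $\I^+$ if $\xi_j$ is false. Use $f_j$ on the edges that come from $H^j$, and use the standard labeling on every selector. On each coupling, use every element of $S$ exactly once.

Assume that $G$ has a coloring $c$ for this labeling. No coupling joins two locked arms. For if their roots were $g$ and $g'$, then by Lemma \ref{lem:arm}(3) all $n$ edges of the coupling would have the color difference $c(g)-c(g')$, and one of them has this label.

Declare a variable true if and only if its positive arm is not locked. By Lemma \ref{lem:sel}(2), it is false whenever its negative arm is not locked. Consequently, if an arm of a clause or the outer arm of a port is locked, then the literal on the corresponding edge of the layout is true. Every clause has a locked arm, so the assignment satisfies $\Psi$.

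If $Z_{j,i}$ is true, then the outer arm of the port $(j,i)$ is not locked, and so its inner arm is. The outputs of that arm have the color of $w$, so the edges of $B_i$ impose the same conditions as they do in $H$. Hence $c$ induces an $f_j$-coloring of $H_{N_j}$. By the choice of $f_j$ and by (\ref{eq:link}), each $X_j$ has the value $\xi_j$. Since the assignment satisfies $\Phi$, this is a contradiction.

\medskip
Conversely, suppose that the sentence is true, and let any labeling of $G$ be given. For each port, use Lemma \ref{lem:sel}(1) to color its core so that the outer arm is free, and extend this to the inner arm by Lemma \ref{lem:arm}(1). Call the result the {\em reference coloring} of the port. If a translate of the reference coloring is used, then each edge of $B_i$ forbids exactly one value of $c(w)-c(w')$, and this value does not depend on the translate. These values and the labels of the fixed edges of $H^j$ define a labeling $f_j$ of $H$.

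By (P2), for each $j$ there is $K_j\in\I^+\cup\I^-$ such that $H_{K_j}$ has an $f_j$-coloring. Let $X_j$ be true exactly when $K_j\in\I^+$. As the sentence is true, $\Psi$ has a satisfying assignment with $N_j=K_j$ for all $j$.

Color the vertices of each $H^j$ by an $f_j$-coloring of $H_{K_j}$. We now color all cores and mark some arms, in such a way that every marked arm is free. Lemma \ref{lem:sel}(1) makes each of the following choices possible.
\begin{itemize}
\item At a variable, make the arm of its true literal free, and mark it.
\item At a clause, choose a true literal. Make all the other arms free, and mark them.
\item At a port $(j,i)$ with $i\notin K_j$, make the inner arm free and mark it. Translate the coloring of the core so that it agrees with the color of $w$.
\item At a port $(j,i)$ with $i\in K_j$, use on the core and the inner arm the translate of the reference coloring that agrees with the color of $w$. Mark the outer arm. The edges of $B_i$ are satisfied by the definition of $f_j$.
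\end{itemize}

Every coupling meets a marked arm. Indeed, if its literal is true, then the arm at the variable is marked. If its literal is false, then the arm at the other end is marked.

Color the remaining unmarked arms by Lemma \ref{lem:arm}(1). No edge of a coupling has both ends colored yet, and neither has an edge of a bundle $B_i$ of $H^j$ with $i\notin K_j$. So no conflict has arisen. Finally, color the marked arms one at a time by Lemma \ref{lem:arm}(2). Each output has only one edge outside its arm, so it has at most one color to avoid. This completes a coloring of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The problem lies in $\PP$. If $G$ is disconnected, join its components in the plane by cut-edges. This does not affect $S$-colorability, since the coloring on one side of a cut-edge can be translated. By Theorem \ref{thm:red} and Lemma \ref{lem:dual}, the dual graph is $S$-connected if and only if (\ref{eq:qbf}) is true.
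\end{proof}

The same construction applies to the group connectivity number. This gives the counterpart of the theorem of Kr\'al' \cite{Kral} on the group chromatic number.

\begin{corollary}\label{cor:number}
For every fixed $n\ge3$, it is $\PP$-complete to decide whether a planar graph is $T$-connected for all $T$ with $|T|\ge n$.
\end{corollary}

\begin{proof}
Langhede and Thomassen \cite{LT} proved that a graph which is $S$-connected for some $S$ of order $n$ is $T$-connected whenever $|T|\ge 8n^3+1$. So only finitely many groups matter, and the problem lies in $\PP$.

For hardness take $S=\Z_n$, and split the whole family $\I$ of Lemma \ref{lem:switch} as follows. For odd $n$ let $\I^-=\{\{2,3\}\}$, for even $n$ let $\I^-=\{J\}$, and let $\I^+=\I\setminus\I^-$. Property (P1) holds for $\I^-$ by Lemma \ref{lem:switch}(1). For $\I^+$ and odd $n$, take the labeling from Case 1, with $B_1$ excluding one of the two colorings and with $B_2,B_3$ excluding the other. For $\I^+$ and even $n$, give the edges at $g$ the label $0$ and force all the differences $d_i$ to be $1$. Hence a false sentence gives a graph $G$ that is not $\Z_n$-colorable.

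The second half of the proof of Theorem \ref{thm:red} uses only Lemma \ref{lem:arm}(1) and (2), Lemma \ref{lem:sel}(1), and (P2). These parts of the two lemmas hold over every $T$ with $|T|\ge n$, as the lists can only grow. If $|T|=n$, then (P2) holds by Lemma \ref{lem:switch}(2). If $|T|>n$, it holds because $H_{\{4\}}$ (for odd $n$) and $H_{I_0}$ (for even $n$) can be colored greedily. So a true sentence gives a graph that is $T$-colorable for all these $T$. Now dualize as before.
\end{proof}

\section{Constructions via $2$-sums}\label{sec:2sum}

Let $u_1v_1$ be an edge of a graph $\Gamma$, and let $u,v$ be distinct vertices of a graph $M$ disjoint from $\Gamma$. The {\bf $2$-sum} $\Gamma(u_1v_1)\oplus M(u,v)$ arises from $\Gamma-u_1v_1$ and $M$ by identifying $u_1$ with $u$ and $v_1$ with $v$. We need the following known facts.

\begin{lemma}{\em(Lemma 2.1 of \cite{HLLW})}\label{lem:2sum}
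Let $|S|\ge3$. A $2$-sum of two graphs, neither of which is $S$-connected, is not $S$-connected.
\end{lemma}

\begin{lemma}\cite{Lai}\label{lem:con}
(1) \ The cycle of length $m$ is $S$-connected exactly when $m<|S|$.\\
(2) \ Contracting edges preserves $S$-connectivity.\\
(3) \ If a subgraph $F$ of $\Gamma$ and the contraction $\Gamma/F$ are $S$-connected, then so is $\Gamma$.
\end{lemma}

For a suitable $M$, the implication in Lemma \ref{lem:2sum} becomes an equivalence.

\begin{lemma}\label{lem:exact}
Let $|S|\ge3$, and let $e=uv$ be an edge of a graph $M$ such that $M/e$ is $S$-connected but $M$ is not. Then $\Gamma'=\Gamma(u_1v_1)\oplus M(u,v)$ is $S$-connected if and only if $\Gamma$ is.
\end{lemma}

\begin{proof}
If $\Gamma$ is not $S$-connected, apply Lemma \ref{lem:2sum}. Suppose that $\Gamma$ is $S$-connected, and let $\beta$ be a zero-sum boundary of $\Gamma'$. Since $M/e$ is $S$-connected, there is $\psi:E(M)\setminus\{e\}\to S\setminus\{0\}$ with $\partial\psi=\beta$ on $V(M)\setminus\{u,v\}$. Here the edges parallel to $e$ receive arbitrary nonzero values. The mapping $\beta-\partial\psi$ has sum zero and vanishes outside $V(\Gamma)$. The edges of $\Gamma'$ that have no value yet form a copy of $\Gamma$, with $e$ in the role of $u_1v_1$. So they can be given nonzero values with boundary $\beta-\partial\psi$. Together with $\psi$, these values have boundary $\beta$.
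\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose that some graph in $\C$ is not $S$-connected, and let $M$ be such a graph with the fewest vertices. It is connected and is not $K_1$, so it has an edge $e=uv$. Each of the three classes is closed under contraction. Hence $M/e$ is $S$-connected.

Let $\Gamma$ be a connected planar graph produced in the proof of Theorem \ref{thm:main}. Perform a $2$-sum with a new copy of $M(u,v)$ on each original edge of $\Gamma$, and call the result $\Gamma'$. By Lemma \ref{lem:exact}, $\Gamma'$ is $S$-connected if and only if $\Gamma$ is. As $M$ is fixed, $\Gamma'$ is constructed in polynomial time.

It remains to see that $\Gamma'\in\C$. It is a connected union of copies of $M$, so every edge-cut of $\Gamma'$ contains an edge-cut of some copy. Thus $\Gamma'$ is $k$-edge-connected. If $M$ is planar, it can be drawn with the edge $uv$ on the outer face, and so $\Gamma'$ is planar. If $M$ is $T$-connected, contract its copies one at a time. Each step contracts a copy of $M$ or of $M/e$, and the process ends with $K_1$. So $\Gamma'$ is $T$-connected by Lemma \ref{lem:con}.
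\end{proof}

By Lemma \ref{lem:con}, we may also contract $2$-cycles for as long as any remain. So Theorems \ref{thm:main} and \ref{thm:dich} hold for simple graphs too.

Corollary \ref{cor:planar} needs a planar example for each group of order four. Examples of this kind are known (see \cite{KPV}, and \cite{Gutner} for list coloring). We include one that serves for both groups.

\begin{lemma}\label{lem:four}
If $|S|=4$, then some connected simple planar graph is not $S$-colorable.
\end{lemma}

\begin{proof}
Start from the triangles $uw_1w_2$ and $vw_1w_2$. Inside each of them, insert a new triangle and six edges to form an octahedron. Call this graph $W$. Fix $s\in S$ and $a\ne0$, and consider colorings with $c(u)=0$ and $c(v)=s$.

Label the edges from $u,v$ to $w_1,w_2$ so that only the colors $0,a$ remain at $w_1$ and at $w_2$. Give $w_1w_2$ and the edges of the two new triangles the label $0$. Then $(c(w_1),c(w_2))$ is $(0,a)$ or $(a,0)$. Assign one octahedron to each of these two cases. Every vertex of its new triangle has two edges to the surrounding triangle, and we label them so that in this case only the colors $0,a$ remain. Then that new triangle cannot be colored.

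Thus $W$ has a labeling which excludes $c(v)-c(u)=s$. Four copies of $W$ sharing $u$ and $v$, one for each $s$, form the required graph.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:planar} and \ref{cor:four}]
For $k\ge\kappa(S)$, apply Theorem \ref{thm:known}. For $k<\kappa(S)$, by Theorem \ref{thm:dich}(2) it suffices to find a $(\kappa(S)-1)$-edge-connected planar graph that is not $S$-connected.

If $|S|\ge5$, take the cycle of length $|S|$. If $|S|=4$, take the dual of the graph in Lemma \ref{lem:four}. For $|S|=3$, Kr\'al', Pangr\'ac and Voss \cite{KPV} constructed a simple bipartite planar graph that is not $\Z_3$-colorable. We may take it connected, and its dual is $4$-edge-connected. The statements on colorings follow from Lemma \ref{lem:dual}, since the dual of a $k$-edge-connected plane graph has girth at least $k$.

For $\{S,T\}=\{\Z_4,\Z_2^2\}$, Theorem 1.4 of \cite{HLLW} provides a $3$-edge-connected graph that is $T$-connected but not $S$-connected. So Corollary \ref{cor:four} follows from Theorem \ref{thm:dich}(3).
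\end{proof}

\section{Concluding Remarks}\label{sec:end}

For $k$-edge-connected graphs that need not be planar, Corollary \ref{cor:planar} and Theorem \ref{thm:known} determine the complexity of $S$-connectivity except when $(S,k)$ is $(\Z_3,5)$ or $(\Z_5,3)$. In these two cases Jaeger et al. \cite{JLPT} conjectured that every such graph is $S$-connected, which would imply Tutte's $3$-flow and $5$-flow conjectures, respectively. We do not decide these conjectures. Theorem \ref{thm:dich} shows that a single counterexample to either of them would make the corresponding problem $\PP$-complete.

Our $2$-sums create vertices of large degree. On the other hand, the two groups of order four are already distinguished by $3$-edge-connected cubic graphs \cite{HLLW}. This suggests the following question.

\begin{problem}
Let $|S|=4$. Is it $\PP$-complete to decide whether a $3$-edge-connected cubic graph is $S$-connected?
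\end{problem}

\end{document}
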